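\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}

\def\bbR{\mathbb{R}}
\def\calF{\mathcal{F}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent{\textbf{Proof:}}\rm}{\hfill $\Box$\rm\bigskip}

\title{Biclique Partitions and Hopcroft's Problem:\\ Nearly Matching Bounds in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-0.5in}
\begin{abstract}
Given $m$ points and $n$ hyperplanes in $\bbR^d$, we study the problem of partitioning the point--hyperplane pairs into bicliques, in each of which all points lie on the same side of all hyperplanes. We give a deterministic algorithm that runs in $O((mn)^{d/(d+1)}+m\log n+n\log m)$ time. We also prove that some inputs require bicliques of total size $\Omega((mn)^{d/(d+1)}/\log^6(m+n))$, even if the bicliques may overlap. The same lower bound follows for every partitioning algorithm for Hopcroft's problem. When $m=n$, this shows that $2d/(d+1)$ is the right exponent for such algorithms; the previous lower bound was $\Omega(n^{4/3})$ in every dimension [Erickson, 1996]. Our algorithm also solves the biclique partition problem for distances among $n$ points in the plane in optimal $O(n^{4/3})$ time, which answers a question of Wang [SoCG 2026].
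\end{abstract}

{\em Keywords:} Hopcroft's problem, biclique partitions, cuttings, partitioning algorithms, lower bounds

\section{Introduction}
\label{sec:intro}

Let $P$ be a set of $m$ points and $H$ a set of $n$ hyperplanes in $\bbR^d$, where $d\geq 2$ is a constant and $m,n\geq 2$. {\em Hopcroft's problem} asks whether some point lies on some hyperplane. The {\em color} of a pair $(p,h)\in P\times H$ says whether $p$ is above, on, or below $h$. A {\em biclique} is a pair $(A,B)$, with $A\subseteq P$ and $B\subseteq H$, such that all pairs of $A\times B$ have the same color. Its {\em size} is $|A|+|B|$. A {\em biclique cover} is a collection of bicliques that contains every pair of $P\times H$, and it is a {\em biclique partition} if it contains every pair exactly once. The size of a collection is the sum of the sizes of its members. We ask how small a biclique partition can be and how fast one can be found.

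\paragraph{Previous work.}
Locating many points among many hyperplanes is the common core of a large family of problems, including range counting, distance selection, and computing many faces in an arrangement. The divide-and-conquer algorithms for these problems all produce biclique partitions, explicitly or implicitly. We describe the known results for $m=n$.

Chazelle~\cite{Ch93} solved Hopcroft's problem in $n^{2d/(d+1)}$ time up to a logarithmic factor. Matou\v{s}ek~\cite{Ma93} reduced the extra factor to $2^{O(\log^* n)}$ by alternating between the primal and dual spaces. He attributed this factor to the lack of a device that controls the number of subproblems across the alternations. Chan and Zheng~\cite{CZ22} removed the factor from the running time in two ways: by precomputed decision trees and, in the plane, by randomized fractional cascading. Neither method yields a smaller biclique partition. Wang~\cite{Wa26a} used the decision tree method to compute many faces in a line arrangement in optimal time. He pointed out that the method is not known to help with biclique partitions. In particular, the pairs of $n$ points in the plane whose distances lie in a given interval can be partitioned into bicliques in $n^{4/3}2^{O(\log^*n)}$ time~\cite{KS97,WZ25}, and whether $O(n^{4/3})$ is possible has been open~\cite{Wa26a,Wa26b}.

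The gap between the upper and lower bounds is much wider in higher dimensions. Erickson~\cite{Er96} defined the class of {\em partitioning algorithms}, which includes those of~\cite{Ch93,Ma93}, and showed that their running time is at least proportional to the size of a smallest biclique cover. He deduced a lower bound of $\Omega(n^{4/3})$ for Hopcroft's problem and left open whether the exponent grows with $d$. To our knowledge, no better bound has been stated for this class in any dimension; see also~\cite{Er00}. For the harder task of {\em counting} incidences, lattice constructions give exponent $7/5$ for $d=3$ and $2-4/d+O(1/d^2)$ for large $d$~\cite{BK03,BCV19}. These are still below the exponent $2-2/(d+1)$ of the algorithms.

\paragraph{Our result.}
We determine the exponent in every dimension. We prove that a random input, which has no incidences, requires biclique covers of size
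\[
\Omega\big((mn)^{d/(d+1)}/\log^6(m+n)\big)
\]
(Theorem~\ref{theo:lower}). Every partitioning algorithm for Hopcroft's problem therefore needs this much time. For $m=n$, the exponent rises from $4/3$ to $3/2$ in $\bbR^3$ and to $8/5$ in $\bbR^4$. We also obtain a lower bound on the total size of the canonical subsets in any halfspace range searching structure (Corollary~\ref{coro:online}).

On the algorithmic side, we compute a biclique partition in deterministic time
\[
O\big((mn)^{d/(d+1)}+m\log n+n\log m\big)
\]
(Theorem~\ref{theo:upper}). The algorithm is a partitioning algorithm and uses no precomputed decision trees. For $d=2$, it matches Erickson's lower bound up to a constant factor for all $m$ and $n$. It also handles distances in the plane in optimal $O(n^{4/3})$ time (Corollaries~\ref{coro:distance} and~\ref{coro:distlower}).

The algorithm refines the primal and dual subdivisions simultaneously. If the dual side is refined much faster than the primal side, then Chazelle's vertex counting argument~\cite{Ch93} controls the number of subproblems throughout. The idea of sharing dual subdivisions along a primal hierarchy comes from the fractional cascading of Chan and Zheng~\cite{CZ22}.

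For the lower bound, call a pair {\em near} if the point is slightly above the hyperplane. A biclique can be huge: take all points inside a convex body and all hyperplanes passing below it. Nevertheless, we show that the near pairs in every biclique form a sparse graph. In a biclique, no point is slightly {\em below} a hyperplane. We may therefore give such pairs arbitrary weights, and we choose them so that the resulting integral operator has a tiny norm. This does not bound the spectral norm of the random input, which is large. Instead, we show that a dense biclique would let a few input hyperplanes describe a region of small measure that contains many input elements, which is unlikely. Cancellation by finite differences was used in discrepancy theory by Chazelle, Matou\v{s}ek, and Sharir~\cite{CMS95}. The last step is in the spirit of the container method~\cite{KW82,BMS15} and of boosting~\cite{Fr95}.

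Our results have two limitations. For $d\geq 3$, a polylogarithmic gap remains. Also, the lower bound concerns biclique covers and the algorithms that produce them. It does not apply to general algebraic decision trees or RAM algorithms.

\paragraph{Related work.}
Random inputs have long been used in range searching lower bounds. Chazelle~\cite{Ch97} obtained the exponent $2d/(d+1)$ for offline {\em simplex} range searching in the semigroup model. His ranges are thin slabs, for which there are no large bicliques of incident pairs, so the argument does not extend to halfspaces. For online halfspace queries, Br\"onnimann, Chazelle, and Pach~\cite{BCP93} and Arya, Mount, and Xia~\cite{AMX12} proved tradeoffs between the query time and the {\em number} of stored subsets. These do not charge for the sizes of the subsets, as a biclique cover does. Upper bounds on biclique partitions for general semialgebraic relations, with an extra factor of $n^{\varepsilon}$, appear in~\cite{Do19,AES24}.

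\paragraph{Outline.}
Section~\ref{sec:pre} fixes notation and states the two known results that we use. Section~\ref{sec:primal} builds the subdivisions of the primal space. Section~\ref{sec:dual} attaches subdivisions of the dual space to them and completes the algorithm. Section~\ref{sec:lower} proves the lower bound and can be read independently of Sections~\ref{sec:primal} and~\ref{sec:dual}.

\section{Preliminaries}
\label{sec:pre}

Logarithms are to base $2$, and hidden constants depend only on $d$. Our algorithm runs on the real RAM and works in two settings.
\begin{itemize}
\item In the {\em hyperplane setting}, $P$, $H$, and the colors are as in Section~\ref{sec:intro}. The {\em surface} of $h\in H$ consists of two copies of $h$, shifted infinitesimally up and down. In the {\em dual space}, each $h$ is a point and each $p\in P$ is a hyperplane, whose surface is defined in the same way.
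\item In the {\em distance setting}, $d=2$, both $P$ and $H$ are sets of points, and an interval $(\alpha,\beta]$ is given. The color of a pair says whether its distance lies below, in, or above the interval. The surface of an element consists of the two circles around it with radii infinitesimally larger than $\alpha$ and $\beta$. The dual space is a second copy of the plane.
\end{itemize}
In both settings no input point lies on a surface, so symbolic perturbation~\cite{EM90} lets us assume general position. A {\em cell} is a simplex in the first setting. In the second, it is a pseudo-trapezoid bounded by at most two circular arcs and two vertical segments. A surface {\em crosses} a cell if it meets its interior. If the surface of $h$ does not cross a cell, then all points of $P$ in the cell have the same color with $h$. The symmetric statement holds in the dual space.

\paragraph{Cuttings.}
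For a set $G$ of surfaces and a cell $\sigma$, let $v(G,\sigma)$ be the number of vertices of the arrangement of $G$ in the interior of $\sigma$. There is a constant $c_0$ such that $\sum_\sigma v(G,\sigma)\leq c_0|G|^d$ for any family of cells with disjoint interiors. The next lemma is the inductive step of Chazelle's hierarchical cuttings~\cite{Ch93}; see~\cite{Wa23,WZ25} for circular arcs.

\begin{lemma}\label{lem:refine}{\em (Chazelle~\cite{Ch93})}
There is a constant $c_1$ such that the following holds for every constant $\lambda\geq 2$. Given a cell $\sigma$, a number $z\geq 1$, and a set $G$ of at most $\lambda z$ surfaces, one can divide $\sigma$ into at most
\[
c_1\log^d\lambda\cdot\big(\lambda^{d-1}+v(G,\sigma)/z^d\big)
\]
cells, each crossed by at most $z$ surfaces of $G$. This takes $O(1+|G|)$ deterministic time, where the hidden constant depends on $\lambda$.
\end{lemma}

Recall how this is done. If $|G|\leq z$, then $\sigma$ is left undivided. Otherwise, let $\lambda'=2|G|/z$. One computes a constant-size $O(1/\lambda')$-approximation of $G$, which preserves $v(G,\sigma)/|G|^d$ up to $O(1/\lambda')$. In it, one finds a net of size $O(\lambda'\log\lambda')$ with at most a constant times its expected number of vertices in $\sigma$. One then decomposes the arrangement of the net inside $\sigma$. Note that $c_1$ does not depend on $\lambda$, and that the number of cells is $O(1)$ for fixed $\lambda$.

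\paragraph{Partitioning algorithms.}
A partitioning algorithm~\cite{Er96} routes the input through a directed acyclic graph with one source and constant out-degree. The graph may depend on the input. At each internal node, the primal or the dual space is covered by connected regions, one for each outgoing edge. At a primal node, a point follows the edges whose regions contain it, and a hyperplane follows the edges whose regions it meets. At a dual node the roles are exchanged. The algorithm may report that there is no incidence only if no leaf is reached by both a point and a hyperplane. Its running time is the total number of edge traversals.

\begin{lemma}\label{lem:erickson}{\em (Erickson~\cite{Er96})}
If a partitioning algorithm solves Hopcroft's problem in time $T$ on an input with no incidences, then the input has a biclique cover of size $O(T)$.
\end{lemma}

\section{The cuttings in the primal space}
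\label{sec:primal}

Both settings are symmetric in $P$ and $H$, so we assume $m\leq n$. Fix a constant $\rho\geq 2$ with $c_1\log^d\rho\leq\rho/2$. Let $k\geq 0$ be an integer with $\rho^{dk}\leq m$, to be chosen later. We need a hierarchical cutting that also balances the points at every level. For a cell $\tau$, let $P(\tau)$ be the set of points of $P$ in $\tau$.

\begin{lemma}\label{lem:primal}
Let $\Xi_0$ consist of one cell containing $P$. In $O(n\rho^{(d-1)k}+mk)$ time, we can compute subdivisions $\Xi_1,\ldots,\Xi_k$ of this cell with the following properties. Each cell of $\Xi_{i-1}$ is the union of $O(1)$ cells of $\Xi_i$, called its {\em children}. The subdivision $\Xi_i$ has $O(\rho^{di})$ cells. Each of them is crossed by at most $n/\rho^i$ surfaces of $H$ and contains at most $m/\rho^{di}$ points of $P$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:refine} to each cell of $\Xi_{i-1}$ and the surfaces crossing it, with $\lambda=\rho$ and $z=n/\rho^i$. If a resulting cell has more than $m/\rho^{di}$ points, we cut it by hyperplanes orthogonal to the first axis into as few pieces as possible with at most that many points each. We then split each piece into $O(1)$ cells. This adds $O(\rho^{di})$ cells in total, and $O(1)$ cells inside any cell of $\Xi_{i-1}$. Hence,
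\[
|\Xi_i|\leq c_1\log^d\rho\cdot\big(\rho^{d-1}|\Xi_{i-1}|+c_0\rho^{di}\big)+O(\rho^{di})\leq\tfrac12\rho^d\,|\Xi_{i-1}|+O(\rho^{di}),
\]
which gives $|\Xi_i|=O(\rho^{di})$. With linear-time selection, level $i$ takes $O(n\rho^{(d-1)i}+m)$ time.
\end{proof}

It is convenient to allow negative levels. For $i<0$, we let $\Xi_i=\Xi_0$ and regard its cell as its own only child. Let $i^+=\max\{i,0\}$ and $a_i=m/\rho^{di^+}$. Then $|P(\tau)|\leq a_i$ for all $\tau\in\Xi_i$, and $|\Xi_i|\cdot a_i=O(m)$.

\section{The cuttings in the dual space}
\label{sec:dual}

The usual algorithm would now build a dual cutting from scratch for each cell of $\Xi_k$. Each hyperplane crossing the cell would pay a logarithmic cost to descend in that cutting. We avoid this cost by starting the dual cuttings higher in the primal hierarchy, where there are fewer cells.

\subsection{The algorithm}

Choose a constant $K\geq 2$ so that $\zeta=\rho^dK$ satisfies
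\begin{equation}\label{equ:K}
c_1\,\zeta^{d-1}\log^d\zeta\leq K^d/2.
\end{equation}
This is possible because the left side is $O(K^{d-1}\log^dK)$. For $i\leq k$, define
\[
r_i=\max\{1,\ a_k/K^{k-i}\}\qquad\text{and}\qquad z_i=a_i/r_i.
\]
Then $z_i\geq 1$, $z_k=1$, and $z_{i-1}\leq\zeta z_i$. Let $i_0$ be the largest integer $i\leq 0$ with $r_i=1$. Note that $k-i_0=O(\log m)$.

The algorithm processes the levels $i_0,\ldots,k$ in order. At level $i$, each cell $\tau\in\Xi_i$ has a set $\Sigma(\tau)$ of dual cells with disjoint interiors. Each $\sigma\in\Sigma(\tau)$ has a {\em subproblem} $(P_{\tau,\sigma},H_{\tau,\sigma})$. We maintain the following invariants.
\begin{enumerate}
\item $P_{\tau,\sigma}\subseteq P(\tau)$ and $|P_{\tau,\sigma}|\leq z_i$.
\item The dual points of $H_{\tau,\sigma}$ lie in $\sigma$. For a fixed $\tau$, the sets $H_{\tau,\sigma}$ are disjoint and have at most $n/\rho^{i^+}$ elements in total.
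\item Every pair of $P\times H$ lies in exactly one subproblem or reported biclique.
\end{enumerate}
At level $i_0$ there is one subproblem $(P,H)$, whose dual cell contains all of $H$.

To pass from level $i-1$ to level $i$, we perform two steps for each subproblem $(P_{\tau,\sigma},H_{\tau,\sigma})$ and each child $\tau'$ of $\tau$. Let $P'=P_{\tau,\sigma}\cap P(\tau')$.

\paragraph{The primal step.}
We group the elements of $H_{\tau,\sigma}$ whose surfaces do not cross $\tau'$ by their color with the points of $\tau'$. Each group is reported together with $P'$ as a biclique. Let $H'$ be the set of the remaining elements.

\paragraph{The dual step.}
We apply Lemma~\ref{lem:refine} to $\sigma$ and the surfaces of $P'$, with $\lambda=\zeta$ and $z=z_i$. We add each resulting cell $\sigma'$ to $\Sigma(\tau')$, and let $H_{\tau',\sigma'}$ be the set of elements of $H'$ that lie in $\sigma'$. The elements of $P'$ whose surfaces cross $\sigma'$ form $P_{\tau',\sigma'}$. The other elements of $P'$ are grouped by color, and each group is reported together with $H_{\tau',\sigma'}$ as a biclique.

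\medskip
The invariants are preserved. For the second one, note that only elements whose surfaces cross $\tau'$ are passed to $\tau'$. At level $k$, each subproblem has at most one point, and we report its pairs directly. Both steps create only $O(1)$ cells, so a subproblem is processed in $O(1+|P_{\tau,\sigma}|+|H_{\tau,\sigma}|)$ time.

The next lemma shows that the constant factors do not accumulate over the levels.

\begin{lemma}\label{lem:dual}
There is a constant $c_2$ such that $|\Sigma(\tau)|\leq c_2r_i^d$ for all $i$ and all $\tau\in\Xi_i$.
\end{lemma}
\begin{proof}
Let $c_2=2c_1(\zeta^{d-1}+c_0)\log^d\zeta$. As long as $r_i=1$, we have $z_i=a_i$. Hence no dual cell is divided and $|\Sigma(\tau)|=1$.

Now let $\tau'\in\Xi_i$ be a child of $\tau$, with $r_i>1$. All sets $P'$ used for $\tau'$ are contained in $P(\tau')$, and the cells of $\Sigma(\tau)$ have disjoint interiors. The vertex counts in the dual steps for $\tau'$ therefore add up to at most $c_0a_i^d=c_0r_i^dz_i^d$. By Lemma~\ref{lem:refine},
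\[
|\Sigma(\tau')|\leq c_1\log^d\zeta\cdot\big(\zeta^{d-1}|\Sigma(\tau)|+c_0r_i^d\big).
\]
If $r_{i-1}=1$, then $|\Sigma(\tau)|=1$ and the claim follows. Otherwise $r_{i-1}=r_i/K$. By induction and~\eqref{equ:K}, each of the two terms is then at most $c_2r_i^d/2$.
\end{proof}

\subsection{Putting it all together}

By Lemmas~\ref{lem:primal} and~\ref{lem:dual} and the invariants, the time spent on level $i$ is
\[
O\Big(|\Xi_i|\cdot\big(r_i^dz_i+n/\rho^{i^+}\big)\Big)=O\big(m\,r_i^{d-1}+n\rho^{(d-1)i^+}\big).
\]
Each of the two terms is constant on an initial range of levels and grows geometrically afterwards. With $R=\rho^k$, we have $r_k=m/R^d$, and the total time is
\[
O\big(m^d/R^{d(d-1)}+nR^{d-1}+n\log m\big).
\]
If $n\geq m^d$, we take $k=0$ and obtain $O(n\log m)$. Otherwise, we take the largest $k$ with $R\leq(m^d/n)^{1/(d^2-1)}$. Then $R^d\leq m$ because $m\leq n$, and the first two terms are $O((mn)^{d/(d+1)})$.

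\begin{theorem}\label{theo:upper}
In the hyperplane setting and in the distance setting, a biclique partition of $P\times H$ can be computed deterministically in $O((mn)^{d/(d+1)}+m\log n+n\log m)$ time. Its size obeys the same bound.
\end{theorem}

In the hyperplane setting this is a partitioning algorithm: each subproblem corresponds to a primal node followed by dual nodes. Theorem~\ref{theo:upper} also solves offline halfspace range searching over any commutative semigroup within the same time, since the weights of each biclique need to be added only once.

\begin{corollary}\label{coro:distance}
Given $n$ points in the plane and an interval $(\alpha,\beta]$, the pairs of points whose distances lie in the interval can be partitioned into complete bipartite graphs in $O(n^{4/3})$ deterministic time.
\end{corollary}
\begin{proof}
Split the points into two halves, apply Theorem~\ref{theo:upper} to the halves, and keep the bicliques of the required color. Then recurse on each half. The time satisfies $T(n)=2T(n/2)+O(n^{4/3})$.
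\end{proof}

\section{The lower bound}
\label{sec:lower}

Throughout this section, let
\[
N=m+n,\qquad \ell=\log N,\qquad \delta=(mn)^{-1/(d+1)}.
\]
We may assume that $N$ exceeds any given constant. A biclique is {\em positive} if its points lie above its hyperplanes.

\subsection{The input and the kernel}

We write a point as $p=(x,y)$ with $x\in\bbR^{d-1}$, and the hyperplane $y=a\cdot x+b$ as $h=(a,b)$. Let $f(p,h)=y-a\cdot x-b$. Let $\mu$ be the uniform probability measure on $X=[0,1]^{d-1}\times[0,d+1]$, and let $\nu$ be the uniform probability measure on $Y=[0,1]^d$. We draw the $m$ points of $P$ from $\mu$ and the $n$ hyperplanes of $H$ from $\nu$, all independently. Almost surely there are no incidences.

A pair $(p,h)$ is {\em near} if $0<f(p,h)\leq\delta$. Since $a\cdot x+b\in[0,d]$, each pair is near with probability exactly $\delta/(d+1)$.

Define $\varphi:\bbR\to[-1,1]$ by
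\[
\varphi(u)=2^{-d}(-1)^j\binom{d}{j}\quad\text{for } u\in(-j,1-j],\ \ j=0,1,\ldots,d,
\]
and $\varphi(u)=0$ elsewhere. Our {\em kernel} is $\kappa(p,h)=\varphi(f(p,h)/\delta)$. We will use the following property.
\begin{quote}
$(\ast)$ If $p$ is above $h$, then $\kappa(p,h)=2^{-d}$ when the pair is near, and $\kappa(p,h)=0$ otherwise.
\end{quote}
The next lemma is the standard smoothing estimate for the Radon transform.

\begin{lemma}\label{lem:kernel}
There is a constant $c_3$ such that for every bounded measurable function $w$ on $X$, the function $g(h)=\int_Xw(p)\kappa(p,h)\,d\mu(p)$ satisfies
\[
\int_Yg^2\,d\nu\leq\frac{c_3}{mn}\int_Xw^2\,d\mu .
\]
\end{lemma}
\begin{proof}
Extend $w$ by zero to $\bbR^d$, and let $\bar g(a,b)=\int w(x,y)\,\varphi((y-a\cdot x-b)/\delta)\,dx\,dy$ for all $(a,b)\in\bbR^d$. On $Y$ we have $\bar g=(d+1)g$. The Fourier transform of $\varphi$ is
\[
\widehat\varphi(s)=\Big(\frac{1-e^{is}}{2}\Big)^d\int_0^1e^{-isu}\,du .
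\]
Hence $|\widehat\varphi(s)|^2\leq\min\{1,|s|\}^{2d}\leq|s|^{d-1}$. The Fourier transform of $\bar g(a,\cdot)$ at frequency $s$ is $\delta\,\widehat\varphi(-\delta s)\,\widehat w(-sa,s)$. We apply Plancherel's theorem in $b$ and substitute $\xi=-sa$, which gives
\[
\int\bar g^2\,da\,db=\frac{1}{2\pi}\int\frac{\delta^2|\widehat\varphi(-\delta s)|^2}{|s|^{d-1}}\int|\widehat w(\xi,s)|^2\,d\xi\,ds\leq(2\pi)^{d-1}\delta^{d+1}\int w^2\,dx\,dy .
\]
The lemma follows because $\delta^{d+1}=1/(mn)$.
\end{proof}

\subsection{The reweighting procedure}

Let $W$ and $T$ be positive integers, and let $h_1,\ldots,h_t$ be a sequence of hyperplanes, possibly with repetitions. We define weights on the whole space $X$ by $w_0=1$ and
\[
w_{j+1}(p)=\begin{cases}
w_j(p)\,\big(1+\kappa(p,h_{j+1})\big)&\text{if } w_j(p)<W,\\
w_j(p)&\text{otherwise.}
\end{cases}
\]
The weights are nonnegative because $|\kappa|\leq 1$. Define
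\[
X_t=\{p\in X: w_t(p)\geq W\},\qquad
g_t(h)=\int_{X\setminus X_t}w_t(p)\kappa(p,h)\,d\mu(p),\qquad
Y_t=\{h\in Y: g_t(h)>1/T\}.
\]
Appending a hyperplane $h$ to the sequence changes the total weight $\int w_t\,d\mu$ by exactly $g_t(h)$. In particular, appending a hyperplane outside $Y_t$ increases it by at most $1/T$.

\begin{lemma}\label{lem:measure}
If $\int w_t\,d\mu\leq 2$, then $\mu(X_t)\leq 2/W$ and $\nu(Y_t)\leq 2c_3WT^2/(mn)$.
\end{lemma}
\begin{proof}
The first bound is Markov's inequality. For the second, we have $\int_{X\setminus X_t}w_t^2\,d\mu\leq 2W$. Lemma~\ref{lem:kernel} gives $\int g_t^2\,d\nu\leq 2c_3W/(mn)$, and $\nu(Y_t)\leq T^2\int g_t^2\,d\nu$.
\end{proof}

The sets $X_t$ and $Y_t$ are determined by $W$, $T$, and the sequence. If the sequence is short, they cannot contain many more input elements than their measures predict. We call the input {\em typical} if, for all $W,T\leq N^3$, all $t\geq 0$, and all sequences $h_1,\ldots,h_t$ of hyperplanes of $H$,
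\begin{equation}\label{equ:typical}
|P\cap X_t|\leq 6m\,\mu(X_t)+13(t+1)\ell\qquad\text{and}\qquad|H\cap Y_t|\leq 6n\,\nu(Y_t)+13(t+1)\ell .
\end{equation}

\begin{lemma}\label{lem:typical}
The input is typical with probability at least $1-N^{-3}$.
\end{lemma}
\begin{proof}
Fix $W$, $T$, and the indices of the $t$ hyperplanes in $H$, and condition on these hyperplanes. The sets $X_t$ and $Y_t$ are now fixed, while the points and the other hyperplanes are still independent. By the Chernoff bound, a sum of independent indicators with mean $M$ is at least $q$ with probability at most $2^{-q}$ whenever $q\geq 6M$. The conditioned hyperplanes contribute at most $t$ to $|H\cap Y_t|$. Each inequality in~\eqref{equ:typical} therefore fails with probability at most $N^{-12(t+1)}$. The total failure probability is at most $\sum_{t\geq 0}2N^6\cdot N^t\cdot N^{-12(t+1)}\leq N^{-3}$.
\end{proof}

\subsection{Positive bicliques have few near pairs}

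The following lemma is the heart of the lower bound.

\begin{lemma}\label{lem:sparse}
There is a constant $C$ such that, in a typical input, every positive biclique $(A,B)$ contains at most $C\ell^6(|A|+|B|)$ near pairs.
\end{lemma}
\begin{proof}
Let $L=C\ell^6$, where $C$ is large. The hidden constants in this proof do not depend on $C$. Regard the near pairs of $A\times B$ as the edges of a bipartite graph, and suppose that their number $e$ exceeds $L(|A|+|B|)$. We first pass to a nearly regular subgraph. We then use it to run the reweighting procedure for longer than is possible.

\paragraph{A nearly regular subgraph.}
Fewer than $e/2$ edges have an endpoint of degree at most $L/2$. Round the degree of every other vertex up to a power of two; at most $\ell$ values occur. There are thus powers of two $\Delta_1,\Delta_2>L/2$ such that the points $A'\subseteq A$ with degree in $(\Delta_1/2,\Delta_1]$ and the hyperplanes $B'\subseteq B$ with degree in $(\Delta_2/2,\Delta_2]$ span $e'\geq e/(2\ell^2)$ edges. Let $s=e'/(\Delta_1\Delta_2)$. Then
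\begin{equation}\label{equ:sizes}
|A'|\leq 2e/\Delta_1\leq 4\ell^2e'/\Delta_1\qquad\text{and}\qquad|B'|\leq 2e/\Delta_2\leq 4\ell^2e'/\Delta_2 .
\end{equation}

\paragraph{The parameters.}
Let $u=O(\ell)$ be the smallest integer with $(1+2^{-d})^u\geq N^3$. Set
\[
W=\Big\lceil\frac{96\,m}{s\Delta_2}\Big\rceil\qquad\text{and}\qquad T=\Big\lceil\frac{3u\,|A'|\,|B'|}{e'}\Big\rceil .
\]
Since $s\Delta_2=e'/\Delta_1\leq|A'|\leq m$, we have $W\leq 97m/(s\Delta_2)$. Since $e'\leq|A'||B'|$, we have $T\leq 4u|A'||B'|/e'$, and so $T=O(\ell^5s)$ by~\eqref{equ:sizes}. Moreover, $W=O(N^2)$ and $T=O(\ell N^2)$, so both are at most $N^3$.

\paragraph{Choosing the sequence.}
We choose $h_1,\ldots,h_T\in B'$ one at a time, maintaining $\int w_t\,d\mu\leq 1+t/T$. Suppose that $h_1,\ldots,h_t$ have been chosen and $t<T$. By Lemma~\ref{lem:measure} and~\eqref{equ:typical},
\begin{align*}
|P\cap X_t|&\leq 12m/W+13T\ell\leq s\Delta_2/8+O(\ell^6s)\leq s\Delta_2/4,\\
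|H\cap Y_t|&\leq 12c_3WT^2/m+13T\ell=O(\ell^{10}s/\Delta_2)+O(\ell^6s)\leq s\Delta_1/4 .
\end{align*}
The last inequality in each line holds for large $C$ because $\Delta_1,\Delta_2>C\ell^6/2$.

Each point of $A'$ has degree at most $\Delta_1$, so at most $s\Delta_1\Delta_2/4=e'/4$ edges of $A'\times B'$ have their point in $X_t$. Likewise, at most $e'/4$ of them have their hyperplane in $Y_t$. Hence some hyperplane of $B'\setminus Y_t$ is near at least $e'/(2|B'|)$ points of $A'\setminus X_t$. We choose it as $h_{t+1}$. The total weight increases by at most $1/T$, as required.

\paragraph{The contradiction.}
The biclique is positive, so by $(\ast)$ the weight of a point of $A'$ never decreases. At each step, at least $e'/(2|B'|)$ points of $A'$ have their weights multiplied by $1+2^{-d}$. Over the $T$ steps, there are at least $Te'/(2|B'|)>u|A'|$ such multiplications. But after $u$ multiplications, the weight of a point is at least $N^3\geq W$ and no longer changes. So there are at most $u|A'|$ multiplications, a contradiction.
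\end{proof}

\subsection{Putting it all together}

The expected number of near pairs is $mn\delta/(d+1)$. By Lemma~\ref{lem:typical}, atypical inputs contribute at most $mn/N^3<1/N$ to this expectation. Some typical input without incidences therefore has $\Omega(mn\delta)=\Omega((mn)^{d/(d+1)})$ near pairs. A biclique that contains a near pair is positive. Lemmas~\ref{lem:sparse} and~\ref{lem:erickson} now give our main theorem.

\begin{theorem}\label{theo:lower}
For every $d\geq 2$ and all $m,n\geq 1$, there are $m$ points and $n$ hyperplanes in $\bbR^d$, with no incidences, such that every collection of bicliques covering the point-above-hyperplane pairs has size
\[
\Omega\big((mn)^{d/(d+1)}/\log^6(m+n)\big).
\]
Every partitioning algorithm for Hopcroft's problem requires this much time in the worst case.
\end{theorem}

The bound carries over to distances. In particular, Corollary~\ref{coro:distance} is optimal.

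\begin{corollary}\label{coro:distlower}
There are $2n$ points in $\bbR^d$ such that any cover of the pairs at distance in $(1,2]$ by complete bipartite graphs consisting of such pairs has size $\Omega(n^{2d/(d+1)}/\log^6n)$. For $d=2$, the bound is $\Omega(n^{4/3})$.
\end{corollary}
\begin{proof}
Take the input of Theorem~\ref{theo:lower} with $m=n$. For a small $\varepsilon>0$, map each point $(x,y)$ to $(\varepsilon x,\ \varepsilon^2(y-|x|^2/2))$, and map each hyperplane $(a,b)$ to the point $(\varepsilon a,\ \varepsilon^2(b+|a|^2/2)-1)$. Two images of the same kind are at distance $O(\varepsilon)$. The squared distance between the images of $p$ and $h$ is $1+2\varepsilon^2f(p,h)+O(\varepsilon^4)$. The pairs at distance in $(1,2]$ are thus exactly the point-above-hyperplane pairs.

For $d=2$, we use instead Erickson's input~\cite{Er96} of $n$ points and $n$ lines, which has no incidences and whose biclique covers have size $\Omega(n^{4/3})$. One of its two colors needs half of this size. After a reflection if necessary, it is the positive one.
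\end{proof}

Finally, we consider data structures that answer a halfspace query by a union of precomputed {\em canonical subsets}. The following bound matches the standard tradeoff between preprocessing and query time~\cite{Ma93} up to a polylogarithmic factor.

\begin{corollary}\label{coro:online}
For all $m\geq 2$ and $1\leq t\leq m$, there is a set $P$ of $m$ points in $\bbR^d$ with the following property. Suppose that $\calF$ is a family of subsets of $P$ such that, for every hyperplane, the set of points above it is a union of at most $t$ members of $\calF$. Then
\[
\sum_{A\in\calF}|A|=\Omega\Big(\frac{m^d}{t^d\log^{6(d+1)}m}\Big).
\]
\end{corollary}
\begin{proof}
Let $c\leq 1$ be the constant hidden in Theorem~\ref{theo:lower}. Set $\Lambda=(2/c)\log^6(2m^d)$ and $n=\lfloor m^d/(\Lambda t)^{d+1}\rfloor$. If $n=0$, then $m^d/(\Lambda^{d+1}t^d)<t\leq m\leq\sum_A|A|$ for any $P$, and we are done.

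Otherwise, take the input of Theorem~\ref{theo:lower}. Since $(mn)^{d/(d+1)}\geq n\Lambda t$ and $m+n\leq 2m^d$, any cover of its point-above-hyperplane pairs has size at least $2nt$. Pairing each $A\in\calF$ with the input hyperplanes that use it gives such a cover, of size at most $\sum_A|A|+nt$. Hence $\sum_A|A|\geq nt=\Omega(m^d/(\Lambda^{d+1}t^d))$.
\end{proof}

\end{document}
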